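\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Cx}{\mathbf C}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\md}{\mathrm d}
\newcommand{\vd}{\,\mathrm d}
\newcommand{\me}{\mathrm e}
\newcommand{\mi}{\mathrm i}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\hspace{-0.3ex}|\hspace{-0.3ex}|#1|\hspace{-0.3ex}|\hspace{-0.3ex}|}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

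\title{Schauder estimates for systems of stochastic PDEs\\ by narrow frequency localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Schauder estimates and the solvability theorem of Du, Liu and Zhang for parabolic systems of stochastic PDEs in H\"older classes of $L^p(\Omega)$-valued functions. The solution is split into pieces whose frequencies lie in narrow balls. At every point of space such a piece obeys, up to a small error, a linear stochastic differential equation in $\Cx^N$, and one application of It\^o's formula estimates it. No Sobolev theory and no auxiliary boundary value problems are needed. A scaling exponent in the interior estimate is corrected.
\end{abstract}

\section{Introduction}

Parabolic systems with noise acting on the gradient appear in stochastic fluid mechanics and as linearisations of nonlinear stochastic partial differential equations (SPDEs). We study the regularity of an $\R^N$-valued random field $u$ on $\R^d\times[0,\infty)$ satisfying
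\begin{equation}\label{eq:main}
\md u=(Lu+f)\vd t+(M^ku+g^k)\vd w^k_t,
\end{equation}
where
\[
Lu=a^{jl}\pd_{jl}u+b^j\pd_ju+cu,\qquad M^ku=\sigma^{jk}\pd_ju+\nu^ku .
\]
The $w^k$ are independent Wiener processes on a complete filtered probability space. The coefficients are real $N\times N$ matrices depending on $(x,t,\omega)$, and repeated indices are summed over $j,l=1,\dots,d$ and $k=1,2,\dots$.

For a single equation, the question of a $C^{2+\delta}$-theory was raised by \citet{Kry99}. It was answered in part by \citet{Mik00} and in general by \citet{DL19}, in H\"older classes of functions with values in $L^p(\Omega)$. For systems, \citet{KL13a} developed the $L^2$-theory, but their parabolicity condition does not control higher moments; see \citet{BV12} and \citet{KL13b}. \citet{DLZ17} found a condition that does. To state it, put
\[
A(\xi)=a^{jl}\xi_j\xi_l,\qquad S^k(\xi)=\sigma^{jk}\xi_j\qquad(\xi\in\R^d).
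\]

\begin{defn}[MSP condition]
Let $p\in[2,\infty)$. The \emph{modified stochastic parabolicity condition} holds with constant $\kappa>0$ if there are real symmetric matrices $\lambda^{jk}(x,t,\omega)$ such that, with $\Lambda^k(\xi)=\lambda^{jk}\xi_j$,
\begin{equation}\label{eq:msp}
2\eta\cdot A(\xi)\eta-\sum_k|S^k(\xi)\eta|^2-(p-2)\sum_k|(S^k(\xi)-\Lambda^k(\xi))\eta|^2\ge\kappa|\xi|^2|\eta|^2
\end{equation}
for all $\xi\in\R^d$, $\eta\in\R^N$ and $(x,t,\omega)$.
\end{defn}

Under this condition Du, Liu and Zhang proved an interior Schauder estimate and solved the Cauchy problem. They start from the $L^2$-theory and derive estimates in $L^p(\Omega;L^2_tH^m_x)$. They localise these, pass to pointwise bounds by Sobolev embedding, and compare the solution with those of a sequence of Dirichlet problems, following \citet{Wan06}. Variable coefficients and long times are then treated in separate steps. The later work of \citet{WD19} on higher-order equations and of \citet{Du26} on domains uses the same scheme. For Sobolev regularity of systems we refer to \citet{AV21}.

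Our purpose is to prove both theorems of \citet{DLZ17} without this machinery. If the coefficients do not depend on $x$, a plane wave $\me^{\mi\xi\cdot x}z_t$ solves the principal part of \eqref{eq:main} exactly when
\begin{equation}\label{eq:plane}
\md z=-A(\xi)z\vd t+\mi S^k(\xi)z\vd w^k_t .
\end{equation}
The MSP condition makes $\E|z_t|^p$ decay at a rate comparable to $|\xi|^2$. Now suppose that the frequencies of a field $v$ lie within distance $\eps|\xi|$ of $\xi$. By Bernstein's inequality, $\pd v=\mi\xi v$ up to a relative error $O(\eps)$ in the norm $\sup_x\|\cdot\|_{L^p(\Omega)}$. So each such piece of $u$ satisfies a small perturbation of \eqref{eq:plane} \emph{at each fixed point $x$}, even when the coefficients vary. A fixed number of pieces make up a dyadic block, and summing the blocks gives the theorem. From stochastic analysis we use only the finite-dimensional It\^o formula, the Burkholder--Davis--Gundy (BDG) inequality, and the stochastic Fubini theorem for the heat equation.

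Several ingredients come from earlier work. The cancellation of the symmetric matrices $\lambda^{jk}$ in Lemma~\ref{lem:sde} is that of \citet{DLZ17}, applied to a vector instead of an $L^2$-function. An abstract coercivity condition of the same shape is due to \citet{GHV22}, and \citet{BV12} studied moments through the equations for Fourier modes. Dyadic proofs of Schauder estimates and Bernstein's inequality are classical \citep[Chapter~2]{BCD11}. Dyadic blocks were used for random Banach-valued PDEs by \citet{Zha22}, and together with weighted energy estimates for backward SPDEs by \citet{LTY26}. Subdividing blocks so that an operator is close to its symbol is a standard microlocal device; \citet{LZ26} use a fine conic decomposition to prove Schauder estimates for deterministic nonlocal equations. The damping, continuity and absorption arguments below are also standard; for the last two see \citet[Chapters~5 and~6]{GT01}. What we have not found elsewhere is the pointwise reduction of \eqref{eq:main} to \eqref{eq:plane}.

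Section~\ref{sec:results} contains the notation and the theorems. Section~\ref{sec:model} treats the model equation \eqref{eq:plane} and Bernstein's inequality. In Section~\ref{sec:damped} we prove the global estimate for a damped system, and in Section~\ref{sec:general} we deduce the theorems. Section~\ref{sec:comments} comments on their statements.

\section{Main results}\label{sec:results}

We write $|\cdot|$ for Euclidean and $\ell^2$ norms, and $\|\cdot\|_p$ for the norm of $L^p_\omega=L^p(\Omega)$. Spatial derivatives of random fields are strong derivatives in $L^p_\omega$. Let
\[
|(x,t)|_{\rm p}=|x|+|t|^{1/2},\qquad Q_r(x,t)=B_r(x)\times(t-r^2,t],\qquad \cQ_T=\R^d\times[0,T].
\]
For a field $h$ on a cylinder $Q$, an integer $m\ge0$ and $\delta\in(0,1)$, set
\begin{align*}
\nn{h}_{m;Q}&=\max_{|\beta|\le m}\sup_{Q}\|\pd^\beta h\|_p,\\
\nn{h}_{m+\delta;Q}&=\nn{h}_{m;Q}+\max_{|\beta|=m}\sup_{t,\,x\ne y}\frac{\|\pd^\beta h(x,t)-\pd^\beta h(y,t)\|_p}{|x-y|^\delta},\\
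\sn{h}_{(\delta,\delta/2);Q}&=\sup_{X\ne Y}\frac{\|h(X)-h(Y)\|_p}{|X-Y|_{\rm p}^\delta},\\
\nn{h}_{*;Q}&=\nn{h}_{2;Q}+\max_{|\beta|\le2}\sn{\pd^\beta h}_{(\delta,\delta/2);Q}.
\end{align*}
We omit $Q$ when it is $\cQ_T$. The classes $C^m_x(Q)$ and $C^{m+\delta}_x(Q)$ consist of the predictable fields that are $m$ times continuously differentiable in $x$ and have the corresponding norm finite. Fields that agree almost surely at each $(x,t)$ are identified. A field $u\in C^2_x(Q)$ \emph{solves} \eqref{eq:main} in $Q$ if, for each $x$ and each pair of times, the integrated equation holds almost surely.

\begin{assumption}
Throughout, $p\in[2,\infty)$ and $\delta\in(0,1)$ are fixed, and:
\begin{enumerate}
\item[i)] the coefficients and free terms are predictable, and the entries of $\sigma^j=(\sigma^{jk})_k$, $\nu=(\nu^k)_k$ and $g=(g^k)_k$ take values in $\ell^2$;
\item[ii)] the MSP condition holds with constant $\kappa$;
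\item[iii)] for every $(t,\omega)$, the $C^\delta(\R^d)$-norms of the entries of $a^{jl},b^j,c$ and the $C^{1+\delta}(\R^d;\ell^2)$-norms of the entries of $\sigma^j,\nu$ are at most $K$.
\end{enumerate}
\end{assumption}

These are the assumptions of \citet{DLZ17}. Constants $C$ depend only on $d,N,\kappa,K,p,\delta$, and any further dependence is shown by a subscript.

\begin{thm}[Interior estimate]\label{thm:interior}
Let $0<\rho\le1$ and $X\in\R^d\times[\rho^2,\infty)$, and write $Q_r=Q_r(X)$. If $u\in C^2_x(Q_\rho)$ solves \eqref{eq:main} in $Q_\rho$ with $f\in C^\delta_x(Q_\rho)$ and $g\in C^{1+\delta}_x(Q_\rho)$, then
\begin{equation}\label{eq:interior}
\rho^{2+\delta}\sn{\pd^2u}_{(\delta,\delta/2);Q_{\rho/2}}
\le C\Big\{\rho^2\nn{f}_{\delta;Q_\rho}+\rho\,\nn{g}_{1+\delta;Q_\rho}
+\rho^{-1-\frac d2}\big[\E\|u\|^p_{L^2(Q_\rho)}\big]^{\frac1p}\Big\}.
\end{equation}
\end{thm}

\begin{thm}[Cauchy problem]\label{thm:cauchy}
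Let $T>0$, $f\in C^\delta_x(\cQ_T)$ and $g\in C^{1+\delta}_x(\cQ_T)$. Then \eqref{eq:main} has exactly one solution $u\in C^2_x(\cQ_T)$ with $u(\cdot,0)=0$, and
\begin{equation}\label{eq:global}
\nn{u}_*\le C\me^{CT}\big(\nn{f}_\delta+\nn{g}_{1+\delta}\big).
\end{equation}
\end{thm}

\begin{rem}
These are Theorems~2.1 and~2.2 of \citet{DLZ17}, with slightly less assumed of $u$. The norm $\nn{\cdot}_*$ dominates their $C^{2+\delta,\delta/2}_{x,t}$-norm. Their statement on the torus follows by uniqueness, since periodic coefficients and data give a periodic solution. In their arXiv text the last term of \eqref{eq:interior} has the factor $\rho^{-d/2}$. That version fails for the heat equation, and $\rho^{-1-d/2}$ is the best possible power; see Example~\ref{ex:scale}.
\end{rem}

We record two routine facts. First, the BDG and Minkowski inequalities give
\begin{equation}\label{eq:bdg}
\Big\|\sup_{s\le r\le t}\Big|\int_s^rG^k\vd w^k\Big|\,\Big\|_p\le C\Big(\int_s^t\|G_r\|_p^2\vd r\Big)^{1/2}.
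\end{equation}
Second, if predictable fields $h_n$ converge in $L^p_\omega$ at each $(x,t)$, the limit has a predictable version. Indeed, take the almost sure limit of $h_{n_m}$, where $n_m(x,t)$ is the least $n$ with $\sup_{n'\ge n}\|h_{n'}-h_n\|_p\le2^{-m}$, a Borel function of $(x,t)$. Hence the classes above are Banach spaces, and derivatives of predictable fields are predictable. The spatial convolution of a field in $C^0_x(\cQ_T)$ with a Schwartz function is a bounded limit of Riemann sums. So it too is predictable, and by \eqref{eq:bdg} and dominated convergence it commutes with integration in $\md t$ and $\md w^k$.

\section{Estimates for the model equation}\label{sec:model}

The first lemma is the only estimate that uses parabolicity.

\begin{lem}\label{lem:sde}
Fix $x,\xi\in\R^d$ and $\mu\ge1$, and let $A=A(\xi)$ and $S^k=S^k(\xi)$ be evaluated at $(x,t,\omega)$. Let $z,F,G$ be predictable processes on $[0,T]$, bounded in $L^p_\omega$, such that $z$ is $\Cx^N$-valued and
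\[
\md z=(-Az-\mu z+F)\vd t+(\mi S^kz+G^k)\vd w^k_t,\qquad z_0=0.
\]
Then, with $\gamma=(\mu+|\xi|^2)^{1/2}$,
\[
\sup_t\|z_t\|_p\le C\Big(\gamma^{-2}\sup_t\|F_t\|_p+\gamma^{-1}\sup_t\|G_t\|_p\Big).
\]
\end{lem}

\begin{proof}
Let $\ip\cdot\cdot$ be the real inner product of $\Cx^N=\R^{2N}$. Since $\Lambda^k$ is real and symmetric, $\ip z{\mi\Lambda^kz}=0$, and so $|\ip z{\mi S^kz}|\le|z|\,|(S^k-\Lambda^k)z|$. Adding the inequalities \eqref{eq:msp} for $\eta=\operatorname{Re}z$ and $\eta=\operatorname{Im}z$, we get
\begin{equation}\label{eq:symbol}
2\ip z{Az}-\sum_k|S^kz|^2-(p-2)\sum_k\frac{\ip z{\mi S^kz}^2}{|z|^2}\ge\kappa|\xi|^2|z|^2\qquad(z\in\Cx^N).
\end{equation}
Here and below the quotient is read as $0$ at $z=0$.

Take the continuous version of $z$ and put $Z^k=\mi S^kz+G^k$. It\^o's formula gives
\begin{gather*}
\md|z|^p=\tfrac p2|z|^{p-2}D\vd t+p|z|^{p-2}\ip z{Z^k}\vd w^k_t,\\
D=2\ip z{F-Az-\mu z}+|Z|^2+(p-2)\sum_k\frac{\ip z{Z^k}^2}{|z|^2}.
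\end{gather*}
Expand the squares, and use \eqref{eq:symbol} and $\sum_k|S^kz|^2\le C|\xi|^2|z|^2$. This yields
\[
D\le-(\kappa|\xi|^2+2\mu)|z|^2+2|z||F|+C|\xi||z||G|+(p-1)|G|^2 .
\]
Let $Y=\gamma^{-2}|F|+\gamma^{-1}|G|$ and $\kappa_0=\min\{\kappa,2\}$. By Young's inequality,
\[
|z|^{p-2}D\le\gamma^2\big(-\kappa_0|z|^p+C|z|^{p-1}Y+C|z|^{p-2}Y^2\big)\le\gamma^2\big(-\tfrac{\kappa_0}2|z|^p+CY^p\big).
\]
The equation and \eqref{eq:bdg} give $\E\sup_t|z_t|^p<\infty$. Thus $\E(\int_0^T|z|^{2p-2}|Z|^2\vd t)^{1/2}<\infty$ by H\"older's inequality, and the stochastic integral above is a martingale. Therefore $y(t)=\E|z_t|^p$ is absolutely continuous, $y(0)=0$, and
\[
y'\le\tfrac p2\gamma^2\big(-\tfrac{\kappa_0}2y+C\sup\nolimits_t\|Y_t\|_p^p\big).
\]
It follows that $y\le C\sup_t\|Y_t\|_p^p$.
\end{proof}

For a Schwartz function $\phi$ on $\R^d$ write $\widehat\phi(\xi)=\int\me^{-\mi\xi\cdot y}\phi(y)\vd y$ and $\phi_R(y)=R^d\phi(Ry)$. Fix a Schwartz function $\chi$ such that $\widehat\chi$ equals $1$ on $B_1$ and is supported in $B_2$.

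\begin{lem}[Bernstein's inequality]\label{lem:bern}
Let $h:\R^d\to L^p_\omega$ be bounded and continuous. Let $v=\phi*h$, where $\phi$ is a Schwartz function and $\widehat\phi$ is supported in $\overline{B_r(\xi)}$. Then for every multi-index $\beta$,
\[
\sup_x\|(\pd-\mi\xi)^\beta v\|_p\le r^{|\beta|}\,\|\pd^\beta\chi\|_{L^1}\sup_x\|v\|_p .
\]
\end{lem}

\begin{proof}
The Fourier transform of $\me^{\mi\xi\cdot y}\chi_r(y)$ equals $1$ on the support of $\widehat\phi$. Hence $v=(\me^{\mi\xi\cdot y}\chi_r)*v$, and $(\pd-\mi\xi)^\beta v=(\me^{\mi\xi\cdot y}\pd^\beta\chi_r)*v$. Now apply Minkowski's inequality.
\end{proof}

Define $\psi$ by $\widehat\psi(\xi)=\widehat\chi(\xi)-\widehat\chi(2\xi)$, so that $\widehat\psi$ is supported in $\{\frac12\le|\xi|\le2\}$. The dyadic blocks are
\[
\Pi_0h=\chi*h,\qquad \Pi_nh=\psi_{2^n}*h\quad(n\ge1).
\]
Their partial sums $\chi_{2^n}*h$ form an approximate identity. So for $u\in C^2_x(\cQ_T)$ and $|\beta|\le2$ we have $\pd^\beta u=\sum_n\pd^\beta\Pi_nu$ in $L^p_\omega$ at every point.

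\section{H\"older estimates for the damped system}\label{sec:damped}

In this section $\mu\ge1$, $f\in C^\delta_x(\cQ_T)$, $g\in C^{1+\delta}_x(\cQ_T)$, and $u\in C^2_x(\cQ_T)$ solves
\begin{equation}\label{eq:damped}
\md u=(Lu-\mu u+f)\vd t+(M^ku+g^k)\vd w^k_t,\qquad u(\cdot,0)=0 .
\end{equation}

\begin{thm}\label{thm:damped}
For a suitable $\mu=\mu(d,N,\kappa,K,p,\delta)$, we have $\nn{u}_*\le C(\nn{f}_\delta+\nn{g}_{1+\delta})$.
\end{thm}

The proof rests on two lemmas, in which $\mu$ is arbitrary and the constants are independent of $\mu$ and $T$. Put
\[
H=\nn{u}_2+\nn{f}_\delta+\nn{g}_{1+\delta}<\infty .
\]

\begin{lem}\label{lem:freeze}
Let $\phi$ be a Schwartz function and $R\ge1$. Suppose that $R=1$, or that $\widehat\phi$ vanishes near the origin. Then $v=\phi_R*u$ satisfies
\begin{equation}\label{eq:block}
\md v=(a^{jl}\pd_{jl}v-\mu v+F)\vd t+(\sigma^{jk}\pd_jv+G^k)\vd w^k_t
\end{equation}
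with $\nn{F}_0\le C_\phi HR^{-\delta}$ and $\nn{G}_0\le C_\phi HR^{-1-\delta}$.
\end{lem}

\begin{proof}
Fix $x$ and suppress $t$. Convolving \eqref{eq:damped} with $\phi_R$ gives \eqref{eq:block} at $x$, with $F(x)=(\phi_R*f_x)(x)$ and $G(x)=(\phi_R*g_x)(x)$, where
\begin{align*}
f_x(y)&=(a^{jl}(y)-a^{jl}(x))\pd_{jl}u(y)+(b^j\pd_ju+cu+f)(y),\\
g^k_x(y)&=(\sigma^{jk}(y)-\sigma^{jk}(x))\pd_ju(y)+(\nu^ku+g^k)(y).
\end{align*}
Both are bounded by $CH$ in $L^p_\omega$, which settles the case $R=1$. Next,
\[
\pd_lg^k_x(y)=(\sigma^{jk}(y)-\sigma^{jk}(x))\pd_{jl}u(y)+\big((\pd_l\sigma^{jk})\pd_ju+\pd_l(\nu^ku+g^k)\big)(y).
\]
In the formulas for $f_x$ and $\pd_lg_x$, the first term has $L^p_\omega$-norm at most $CH|y-x|^\delta$. The second has $C^\delta_x$-norm at most $CH$, because $u$ and $\pd u$ are bounded and Lipschitz. Consequently
\begin{align*}
\|f_x(x-y)-f_x(x)\|_p&\le CH|y|^\delta,\\
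\|g_x(x-y)-g_x(x)+y_l\pd_lg_x(x)\|_p&\le CH|y|^{1+\delta}.
\end{align*}
If $\widehat\phi$ vanishes near the origin, then $\phi_R$ annihilates affine functions. Integrating the last two bounds against $|\phi_R(y)|$ proves the lemma.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
For $n\ge0$ and $R=2^n$,
\[
\nn{\Pi_nu}_0\le\frac{CH}{R^{1+\delta}(R+\sqrt\mu)} .
\]
\end{lem}

\begin{proof}
For $v=\Pi_0u$, all terms of \eqref{eq:block} other than $-\mu v$ are bounded by $CH$. Lemma~\ref{lem:sde} with $\xi=0$ gives $\nn{v}_0\le CH\mu^{-1/2}$, as required.

Let $n\ge1$, and let $\eps\in(0,1]$ be chosen below. By a smooth partition of unity depending only on $d$ and $\eps$, write $\psi$ as a finite sum of Schwartz functions $\phi$. Each $\widehat\phi$ vanishes near the origin and is supported in a ball $B_\eps(\xi_0)$ with $\frac12\le|\xi_0|\le2$. Take one such $\phi$, and put $v=\phi_R*u$ and $\xi=R\xi_0$. At each $x$, equation \eqref{eq:block} reads
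\[
\md v=(-A(\xi)v-\mu v+\tilde F)\vd t+(\mi S^k(\xi)v+\tilde G^k)\vd w^k_t,
\]
where
\[
\tilde F=F+a^{jl}(\pd_{jl}+\xi_j\xi_l)v,\qquad \tilde G^k=G^k+\sigma^{jk}(\pd_j-\mi\xi_j)v .
\]
With $P_j=\pd_j-\mi\xi_j$ we have $\pd_{jl}+\xi_j\xi_l=P_jP_l+\mi\xi_jP_l+\mi\xi_lP_j$. So Lemma~\ref{lem:bern} with $r=\eps R$ and Lemma~\ref{lem:freeze} give
\[
\nn{\tilde F}_0\le C\eps R^2\nn{v}_0+C_\eps HR^{-\delta},\qquad
\nn{\tilde G}_0\le C\eps R\,\nn{v}_0+C_\eps HR^{-1-\delta}.
\]
Apply Lemma~\ref{lem:sde} to $z_t=v(x,t)$, note that $\gamma\ge(R+\sqrt\mu)/3$, and take the supremum over $x$:
\[
\nn{v}_0\le C_0\,\eps\,\nn{v}_0+\frac{C_\eps H}{R^{1+\delta}(R+\sqrt\mu)} .
\]
Here $C_0\ge1$ does not depend on $\eps$, and $\nn{v}_0<\infty$. Choose $\eps=1/(2C_0)$, absorb the first term, and sum over the finitely many $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:damped}]
Let $R=2^n$. We use Lemma~\ref{lem:bern} with $\xi=0$ and $r=2R$, so that each derivative of $\Pi_nu$ costs a factor $CR$. Since $R+\sqrt\mu\ge R^{1-\delta/2}\mu^{\delta/4}$, Lemma~\ref{lem:key} gives
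\[
\nn{u}_2\le\sum_n\nn{\Pi_nu}_2\le CH\mu^{-\delta/4}\sum_n2^{-n\delta/2}\le C_1\mu^{-\delta/4}H .
\]
Fix $\mu\ge1$ with $C_1\mu^{-\delta/4}\le\frac12$. Then $H\le2(\nn{f}_\delta+\nn{g}_{1+\delta})$, and it remains to bound the H\"older seminorms by $CH$.

Let $v=\Pi_nu$. By Lemma~\ref{lem:key}, $\nn{v}_m\le CHR^{m-2-\delta}$ for $m=0,1,2$. Thus the drift in \eqref{eq:block} is bounded by $CHR^{-\delta}$ and the diffusion term by $CHR^{-1-\delta}$. By \eqref{eq:bdg} and the bound on $\pd v$,
\[
\|v(x,t)-v(y,s)\|_p\le CHR^{-2-\delta}\big(R|x-y|+R|t-s|^{1/2}+R^2|t-s|\big).
\]
Together with the bound on $\nn{v}_0$, this shows that
\[
\|v(X)-v(Y)\|_p\le CHR^{-2-\delta}\min\{1,R|X-Y|_{\rm p}\}.
\]
For fixed $y,s,t$, Lemma~\ref{lem:bern} applies to $x\mapsto v(x+y,t)-v(x,s)$, which is $\Pi_n$ of a bounded continuous function. Hence, for $|\beta|\le2$,
\[
\|\pd^\beta u(X)-\pd^\beta u(Y)\|_p\le CH\sum_{n\ge0}2^{-n\delta}\min\{1,2^n|X-Y|_{\rm p}\}\le CH|X-Y|_{\rm p}^\delta .
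\]
The last step follows by splitting the sum where $2^n|X-Y|_{\rm p}$ passes $1$.
\end{proof}

\section{Solvability and interior estimates}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
\emph{Estimate and uniqueness.} Let $u\in C^2_x(\cQ_T)$ be a solution with $u(\cdot,0)=0$, and take $\mu$ from Theorem~\ref{thm:damped}. Then $\me^{-\mu t}u$ solves \eqref{eq:damped} with free terms $\me^{-\mu t}f$ and $\me^{-\mu t}g$. Since $|\me^{\mu t}-\me^{\mu s}|\le C\me^{\mu T}|t-s|^{\delta/2}$ on $[0,T]$, we have $\nn{u}_*\le C\me^{\mu T}\nn{\me^{-\mu t}u}_*$. This proves \eqref{eq:global}, and uniqueness follows by linearity.

\emph{Existence for $L=\Delta$ and $M^k=0$.} Let $\Gamma_\tau$ be the heat kernel, and set
\[
u(x,t)=\int_0^t\big(\Gamma_{t-s}*f(\cdot,s)\big)(x)\vd s+\int_0^t\big(\Gamma_{t-s}*g^k(\cdot,s)\big)(x)\vd w^k_s .
\]
For $\beta\ne0$ we have $\int\pd^\beta\Gamma_\tau=0$ and $\int|\pd^\beta\Gamma_\tau(y)||y|^\delta\vd y=C_\beta\tau^{(\delta-|\beta|)/2}$. Therefore
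\[
\nn{\Gamma_\tau*f}_2\le C(1+\tau^{\delta/2-1})\nn{f}_\delta,\qquad
\nn{\Gamma_\tau*g}_2\le C(1+\tau^{(\delta-1)/2})\nn{g}_{1+\delta}.
\]
The first bound is integrable on $(0,T)$ and the second is square integrable. By \eqref{eq:bdg} and dominated convergence, $u$ is $L^p_\omega$-continuous in $(x,t)$ and can be differentiated twice in $x$ under the integrals, with bounded derivatives continuous in $x$. Being adapted and continuous, $u$ is a pointwise $L^p_\omega$-limit of predictable step fields. So $u\in C^2_x(\cQ_T)$.

Now insert $\Gamma_{t-s}*h=h+\int_s^t\Delta\Gamma_{r-s}*h\vd r$, with $h=f(\cdot,s)$ and $h=g^k(\cdot,s)$, and exchange the integrals. The stochastic Fubini theorem applies because
\[
\int_0^t\Big(\int_0^r\|(\Delta\Gamma_{r-s}*g(\cdot,s))(x)\|_p^2\vd s\Big)^{1/2}\md r<\infty .
\]
The result is $\md u=(\Delta u+f)\vd t+g^k\vd w^k_t$.

\emph{Existence in general.} For $\theta\in[0,1]$ let $L_\theta=\theta L+(1-\theta)\Delta$ and $M^k_\theta=\theta M^k$. Since $\theta^2\le\theta$, these operators satisfy the Assumption with $\theta\lambda^{jk}$, $\min\{\kappa,2\}$ and $K+1$ in place of $\lambda^{jk}$, $\kappa$ and $K$. So \eqref{eq:global} holds uniformly in $\theta$.

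Suppose that the problem for $\theta_0$ is solvable for all data. Given $v\in C^{2+\delta}_x(\cQ_T)$, let $\mathcal Tv$ be its solution with free terms
\[
f+(\theta-\theta_0)(L-\Delta)v,\qquad g^k+(\theta-\theta_0)M^kv .
\]
By \eqref{eq:global}, $\mathcal T$ maps $C^{2+\delta}_x(\cQ_T)$ into itself with Lipschitz constant at most $C\me^{CT}|\theta-\theta_0|$. When this is less than $1$, the fixed point solves the problem for $\theta$. Finitely many steps lead from $\theta=0$ to $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Let $X=(x_0,t_0)$. The field $u(x_0+\rho x,\,t_0+\rho^2(t-1))$ solves a system of the same form, with rescaled Wiener processes and filtration. Its coefficients are $a,\rho b,\rho^2c,\sigma,\rho\nu$ and its free terms are $\rho^2f,\rho g$, all evaluated at the new variables. As $\rho\le1$, the Assumption is preserved and the change of variables does not increase the H\"older norms of $f$ and $g$. So we may take $\rho=1$ and $X=(0,1)$. Put
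\[
W=\nn{f}_{\delta;Q_1}+\nn{g}_{1+\delta;Q_1}+\big[\E\|u\|^p_{L^2(Q_1)}\big]^{1/p},\qquad
\Phi(h)=\nn{u}_{2;Q_{1-h}} .
\]

For $0<h\le\frac12$ choose a smooth $\zeta:\cQ_1\to[0,1]$ that equals $1$ on $Q_{1-h}$, has compact support in $Q_{1-h/2}$, and has derivatives of order at most three bounded by $Ch^{-3}$. Then $v=\zeta u$, extended by zero, solves \eqref{eq:main} in $\cQ_1$ with zero initial value and free terms
\begin{align*}
\tilde f&=\zeta f+(\pd_t\zeta)u-a^{jl}\big(\pd_j\zeta\,\pd_lu+\pd_l\zeta\,\pd_ju+\pd_{jl}\zeta\,u\big)-(\pd_j\zeta)b^ju,\\
\tilde g^k&=\zeta g^k-(\pd_j\zeta)\sigma^{jk}u .
\end{align*}
Here $\tilde f$ contains at most one derivative of $u$, and $\tilde g$ contains none. Hence \eqref{eq:global} gives
\begin{equation}\label{eq:cut}
\nn{v}_*\le C\big(\nn{\tilde f}_\delta+\nn{\tilde g}_{1+\delta}\big)\le Ch^{-3}\big(\Phi(h/2)+W\big).
\end{equation}

Extend $v$ by zero to $t<0$, which does not change $\nn{v}_*$. Fix $\phi\in C_c^\infty(B_1\times(0,1))$ with integral $1$, and let $\phi^\eps(y,s)=\eps^{-d-2}\phi(y/\eps,s/\eps^2)$ for $0<\eps\le1$. With convolution in space and time,
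\[
\pd^\beta v=(\pd^\beta v-\phi^\eps*\pd^\beta v)+(\pd^\beta\phi^\eps)*v\qquad(|\beta|\le2).
\]
The first term is at most $C\eps^\delta\nn{v}_*$ in $L^p_\omega$. The second is almost surely at most $C\eps^{-3-d/2}\|u\|_{L^2(Q_1)}$, by the Cauchy--Schwarz inequality. Combining this with \eqref{eq:cut}, we find $C_2\ge1$ such that
\[
\Phi(h)\le C_2\eps^\delta h^{-3}\big(\Phi(h/2)+W\big)+C\eps^{-3-d/2}W .
\]
Let $q=3(3+d/2)/\delta$, and choose $\eps$ so that $C_2\eps^\delta h^{-3}=2^{-q-1}$. Then
\[
h^q\Phi(h)\le\tfrac12(h/2)^q\Phi(h/2)+CW\qquad(0<h\le\tfrac12).
\]
As $\Phi$ is bounded, taking the supremum over $h$ gives $h^q\Phi(h)\le CW$. In particular $\Phi(\frac14)\le CW$, and \eqref{eq:cut} with $h=\frac12$ yields \eqref{eq:interior}.
\end{proof}

\section{Comments on the statements}\label{sec:comments}

We first justify the power of $\rho$ in Theorem~\ref{thm:interior}.

\begin{example}\label{ex:scale}
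Let $d=N=1$ and $X=(0,1)$. The function $u=x^3+6x(t-1)$ solves $\md u=u_{xx}\vd t$. The left-hand side of \eqref{eq:interior} equals $6\rho^3$, while $\|u\|_{L^2(Q_\rho(X))}$ is a constant multiple of $\rho^{9/2}$. Thus both sides of \eqref{eq:interior} are of order $\rho^3$. With $\rho^{-d/2}$ in place of $\rho^{-1-d/2}$, the right-hand side would be of order $\rho^4$, and the inequality would fail as $\rho\to0$.
\end{example}

Finally, the MSP condition entered the proofs only through \eqref{eq:symbol}. That inequality is preserved by the rescaling and by the homotopy of Section~\ref{sec:general}. Both theorems therefore hold if \eqref{eq:symbol} is assumed for all $\xi,z$ and $(x,t,\omega)$ in place of \eqref{eq:msp}, and no auxiliary matrices $\lambda^{jk}$ have to be found.

\begin{example}
Regard $\md v=v_{xx}\vd t+\mi\alpha v_x\vd w_t$, with $\alpha\in\R$, as a real system with $N=2$. Then $A=\xi^2I$ and $S=\alpha\xi J$, where $J$ is the rotation by a right angle. Since $|Jz|=|z|$ and $\mi J$ has eigenvalues $\pm1$, inequality \eqref{eq:symbol} holds for some $\kappa>0$ exactly when $(p-1)\alpha^2<2$. This matches the threshold in Example~1.1 of \citet{DLZ17}, taken from \citet{KL13b}, where the $p$-th moment becomes infinite if $(p-1)\alpha^2>2$.
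\end{example}

\end{document}
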